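\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ss}{\mathbb S}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inter}{int}

\title{A short proof of the splice formula\\ for admissible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Degtyarev, Florens, and Lecuona for the
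signature and nullity of the splice of two colored links at a pair of admissible
characters. The correction term involving the slopes appears as the signature of
an intersection matrix of size at most two, and the product of the defect
functions comes from the K\"unneth formula. Neither Wall's non-additivity
theorem nor the signature of the generalized Hopf links is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The behavior of the multivariate signature under splicing was determined by
Degtyarev, Florens, and Lecuona in two papers. The first one,~\cite{DFL1},
assumes that at least one of the two characters is nontrivial on the knot used
in the splice. The second one,~\cite{DFL2}, settles the remaining case, that of
two \emph{admissible} characters, by means of an invariant called the
\emph{slope}. The purpose of this note is to give a simpler proof of the latter
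theorem, for arbitrary colored links in integral homology spheres and all
admissible unitary characters.

\subsection{The splice formula}
Let $L$ be the splice of $K'\cup L'$ and $K''\cup L''$, and let $\kappa'$,
$\kappa''$ be the slopes of these links at admissible characters $\omega'$,
$\omega''$. The theorem in question (see Theorem~\ref{th.main}) asserts that
\[
\sigma_L(\omega',\omega'')=\sigma_{L'}(\omega')+\sigma_{L''}(\omega'')
 +\delta_{\lambda'}(\omega')\delta_{\lambda''}(\omega'')
 +\Delta\sigma(\kappa',\kappa''),
\]
and that a similar identity holds for the nullity. The defect functions~$\delta$
are determined by the linking numbers, and the last term can be written as
\begin{equation}\label{eq.Q}
\Delta\sigma(\kappa',\kappa'')=\sign Q,\qquad
Q:=\begin{bmatrix}\kappa'&1\\1&\kappa''\end{bmatrix},
\end{equation}
\emph{where the row and column of each infinite slope are to be deleted}.

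The proof has two steps, one for each extra term. First, we join by a $4$-ball
two $4$-manifolds in which $L'$ and $L''$ bound surfaces. The result is bounded
by the spliced homology sphere, and $Q$ is the intersection matrix of the new
twisted cycles (Proposition~\ref{prop.ball}). This manifold cannot yet be used
to compute $\sigma_L$, because the surfaces meet a newly created summand
$S^2\times S^2$. In the second step we split this summand off. With the surfaces
removed, it is a product of two punctured spheres, so that its twisted signature
is a product as well, namely $\delta_{\lambda'}\delta_{\lambda''}$
(Proposition~\ref{prop.spheres}).

\subsection{Relation to earlier work}
The only earlier proof known to us is the one in \cite[\S5.2]{DFL2}. It applies
Wall's non-additivity theorem~\cite{Wa} three times: for two gluings and, in
\cite[\S4.4]{DFL2}, to control an auxiliary extension of the signature to
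characters that are trivial on a meridian. It also relies on the signature of
the generalized Hopf links \cite[Theorem~2.10]{DFL1}, whose computation takes a
separate section of~\cite{DFL1}. None of this is used below. From~\cite{DFL2} we
take only what is needed to state the theorem, that is, the definitions and the
fact that $\sigma_L$ is well defined. Our homological tools are Poincar\'e
duality, the Mayer--Vietoris sequence, and the K\"unneth formula.

Several ingredients are not new, although we include their proofs. The
$4$-manifold that we end up with is essentially the one in \cite{DFL1,DFL2},
Lemma~\ref{lem.disk} is a version of \cite[Lemma~4.1]{DFL1}, and the elementary
count of nullities is that of~\cite{DFL2}, slightly rearranged.
Lemma~\ref{lem.add} is Novikov's additivity together with the linear algebra
that also underlies~\cite{Wa}; the systematic use of acyclic corners is due to
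Viro~\cite{Vi}. Lemma~\ref{lem.sphere} is classical, see
\cite[Corollary~2.21]{DM} and, for the reduction to pairs of pants,~\cite{At}.
Our first step is a form of the well-known surgery description of a splice,
cf.~\cite{FM}. Reading the slope as a twisted self-linking number is in the
spirit of Kojima and Yamasaki~\cite{KY} and of~\cite{DFL3}. Other cut-and-paste
formulas for the multivariate signature are found in \cite{CMP,To}.

\subsection{Contents of the paper}
Section~\ref{S.prelim} contains the definitions and three short lemmas. The
splice formula is stated and proved in Section~\ref{S.splice}.

\section{Preliminaries}\label{S.prelim}

All manifolds are smooth, compact, and oriented, and corners are smoothed
whenever necessary. The \emph{exterior} of a link or a surface is the complement
of its open tubular neighborhood. All characters are unitary, and the
restrictions of a character are denoted by the same letter.

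\subsection{Twisted signatures and additivity \textup{(cf.~\cite{Vi,Wa})}}
Given a character $\omega\colon H_1(W)\to S^1$, we denote by $H_*(W;\omega)$ the
homology with coefficients in the corresponding rank one complex local system,
and we call $W$ \emph{acyclic} if $H_*(W;\omega)=0$. A circle, and hence a
torus, is acyclic whenever the character is nontrivial.

Let $W$ be a manifold of dimension $2r$. The intersection index $x\circ y$ on
$H_r(W;\omega)$ is Hermitian if $r=2$ and skew-Hermitian if $r=1$. We write
$\sign^\omega W$ for the signature of $x\circ y$ in the former case and for that
of $\sqrt{-1}\,(x\circ y)$ in the latter. These forms may be degenerate.

\begin{lemma}\label{lem.add}
Let $W$ be cut into $W_1$ and $W_2$ by a properly embedded hypersurface~$Y$, and
let $U\subset H_r(W;\omega)$ be the image of
$H_r(W_1;\omega)\oplus H_r(W_2;\omega)$. Then
\[
\sign^\omega W=\sign^\omega W_1+\sign^\omega W_2+\sign U^\perp.
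\]
If $\partial Y$ is acyclic \textup(e.g., empty\textup), the last term vanishes.
\end{lemma}

\begin{proof}
Write $U=U_0\oplus U_1$, where $U_0:=U\cap U^\perp$ and $U_1$ is nondegenerate.
Then $H_r(W;\omega)=U_1\oplus U_1^\perp$, and $U^\perp$ is the orthogonal
complement of the isotropic subspace $U_0$ in $U_1^\perp$. Passing to such a
complement preserves the signature; hence,
$\sign^\omega W=\sign U+\sign U^\perp$. Since $U$ is the image of the orthogonal
sum of the spaces $H_r(W_i;\omega)$ under a map preserving the forms, we have
$\sign U=\sign^\omega W_1+\sign^\omega W_2$.

Recall that $U$ is the kernel of the Mayer--Vietoris homomorphism
$\partial\colon H_r(W;\omega)\to H_{r-1}(Y;\omega)$. If $x\in U^\perp$, then
$\partial x\circ y=\pm x\circ y=0$ for each $y\in H_r(Y;\omega)$, the first
index being computed in~$Y$. If $\partial Y$ is acyclic, the intersection
pairing of~$Y$ is perfect, and we conclude that $\partial x=0$. Thus,
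$U^\perp\subset U$ and the form vanishes on $U^\perp$.
\end{proof}

\subsection{Punctured spheres \textup{(cf.~\cite{At,DM})}}
Define $s\colon S^1\to\R$ by
\[
s(1):=0,\qquad s\bigl(\exp(2\pi\sqrt{-1}\,t)\bigr):=2t-1\quad\text{for }0<t<1,
\]
so that $s(z^{-1})=-s(z)$. Let $E$ be a $2$-sphere with $n\ge0$ open disks
removed, and let $\omega$ be a character on~$E$. We put
$s(E,\omega):=s(z_1)+\dots+s(z_n)$, where $z_1,\dots,z_n$ are the values
of~$\omega$ on the oriented boundaries of the disks. Note that
$z_1\cdots z_n=1$.

\begin{lemma}\label{lem.sphere}
There is a universal constant $\epsilon=\pm1$ such that
$\sign^\omega E=\epsilon\,s(E,\omega)$.
\end{lemma}

\begin{proof}
Both sides are additive when $E$ is cut along a circle, by Lemma~\ref{lem.add}
and the identity $s(z^{-1})=-s(z)$. Hence, we can assume that $n\le3$. If
$n\le2$, then $H_1(E;\omega)$ comes from $\partial E$ and both sides vanish. The
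same is true if $n=3$ and some $z_k=1$, as one sees by filling in the $k$-th
disk.

Let $n=3$ and $z_k=\exp(2\pi\sqrt{-1}\,t_k)$, $0<t_k<1$. These characters form
two open triangles, $t_1+t_2+t_3=1$ and $t_1+t_2+t_3=2$, on which $s(E,\omega)$
equals $-1$ and~$1$, respectively. We have $H_0(E;\omega)=H_2(E;\omega)=0$ and
$\chi(E)=-1$; thus, the spaces $H_1(E;\omega)$ form a line bundle over each
triangle. The intersection form is continuous in~$\omega$, and it is
nondegenerate because $\partial E$ is acyclic. Therefore, $\sign^\omega E=\pm1$
is constant on each triangle. Complex conjugation interchanges the triangles and
reverses the sign of the purely imaginary number $x\circ x$, so the two
constants are opposite.
\end{proof}

\begin{corollary}\label{cor.product}
For any character $\omega$ on a product $E'\times E''$ of two punctured spheres,
one has $\sign^\omega(E'\times E'')=s(E',\omega)\,s(E'',\omega)$.
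\end{corollary}

\begin{proof}
Consider the K\"unneth decomposition of $H_2(E'\times E'';\omega)$. The summands
$H_0\otimes H_2$ and $H_2\otimes H_0$ are isotropic and orthogonal to
$H_1\otimes H_1$, so they do not contribute to the signature. On
$H_1\otimes H_1$ we have
\[
(x'\times x'')\circ(y'\times y'')=-(x'\circ y')(x''\circ y'')
 =\sqrt{-1}\,(x'\circ y')\cdot\sqrt{-1}\,(x''\circ y'').
\]
Thus, the signature is $\sign^\omega E'\cdot\sign^\omega E''$, and
$\epsilon^2=1$.
\end{proof}

\subsection{Colored links \textup{(see~\cite{DFL2})}}\label{s.links}
A \emph{$\mu$-colored link} is an oriented link in an integral homology
sphere~$\Ss$, split into nonempty sublinks: $L=L_1\cup\dots\cup L_\mu$,
$\mu\ge0$. Let $X$ be its exterior. We identify $\omega\in(S^1)^\mu$ with the
character on~$X$ sending the meridians of $L_i$ to~$\omega_i$. In the
definitions of the signature, nullity, and slope, we assume that $\omega$ is
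\emph{nonvanishing}, i.e., all $\omega_i\ne1$. For an arbitrary~$\omega$, one
first erases the sublinks $L_i$ with $\omega_i=1$.

A \emph{spanning pair} $(N,F)$ for $L$ consists of a connected $4$-manifold $N$
with $\partial N=\Ss$ and $H_1(N)=0$ and a union $F=F_1\cup\dots\cup F_\mu$ of
connected properly embedded surfaces. The surfaces are required to meet
transversally, at interior double points, and to satisfy $\partial F_i=L_i$ and
$[F_i]=0\in H_2(N,\partial N)$. By duality, the last condition means that
$x\circ F_i=0$ for all $x\in H_2(N)$. The character $\omega$ has a unique
extension to the exterior $W$ of~$F$, and the \emph{signature} of $L$ is
\[
\sigma_L(\omega):=\sign^\omega W-\sign W=\sign^\omega W-\sign N.
\]
(For the second equality, observe that a closed surface in $N$ can be made
disjoint from~$F$ by tubing along the $F_i$.) This number does not depend on the
spanning pair, see \cite{Vi} and \cite[\S4.2]{DFL2}. The \emph{nullity} of $L$
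is
\[
\eta_L(\omega):=h(X),\qquad\text{where}\quad
h(Y):=\dim H_1(Y;\omega)-\dim H_0(Y;\omega).
\]
Thus, $\eta_L(\omega)=\dim H_1(X;\omega)$ unless the character is trivial, cf.
Remark~\ref{rem.trivial}.

\begin{lemma}[cf.~\cite{DFL1}]\label{lem.disk}
Given a knot $K\subset\Ss\sm L$, there exist a spanning pair $(N,F)$ for $L$ and
a properly embedded disk $D\subset N$, in general position with respect to~$F$,
such that $\partial D=K$ and $[D]=0\in H_2(N,\partial N)$.
\end{lemma}

\begin{proof}
By the Lickorish--Wallace theorem, $\Ss$ bounds a simply connected
manifold~$N$, in which $K$ bounds a generically immersed disk~$D$. Since
$\pi_2(N)=H_2(N)=H_2(N,\partial N)$, we can assume that $[D]=0$. Identify a
neighborhood of each double point with $\C^2$, possibly reversing the
orientation, so that the branches are the two axes and exactly one of them has
its complex orientation. Blow up the origin. The branches become disjoint and
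meet the exceptional sphere with opposite signs; hence, we still have $[D]=0$.
For~$F$, push connected Seifert surfaces of the sublinks $L_i$ into~$N$ and put
them in general position.
\end{proof}

\subsection{Slopes and defects \textup{(see~\cite{DFL2})}}
Fix a knot $K\subset\Ss\sm L$ and a small closed tubular neighborhood
$T\supset K$. Let $m,l\subset\partial T$ be the meridian and Seifert longitude,
$\lk(m,K)=1$, and denote $\bar X:=X\sm\inter T$ and $\lambda_i:=\lk(K,L_i)$. A
character $\omega$ is \emph{admissible} if $\prod_i\omega_i^{\lambda_i}=1$,
i.e., if it is trivial on~$T$.

Let $\omega$ be admissible and nonvanishing. Then $\partial T$ is the only
component of $\partial\bar X$ that is not acyclic, so that
$H_1(\partial\bar X;\omega)=\C m\oplus\C l$. By Poincar\'e duality, the subspace
\[
Z:=\Ker\bigl[H_1(\partial T;\omega)\to H_1(\bar X;\omega)\bigr]
\]
is its own orthogonal complement. Hence, $Z$ is spanned either by $l-\kappa m$
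for some $\kappa\in\R$ or by~$m$, in which case we let $\kappa:=\infty$. The
number $\kappa$ is the \emph{slope} $(K/L)(\omega)$.

The \emph{defect function} is
\[
\textstyle
\delta_\lambda(\omega):=\ind\bigl(\sum_i\lambda_i\Log\omega_i\bigr)
 -\sum_i\lambda_i\ind(\Log\omega_i),
\]
where $\ind x:=\lfloor x\rfloor-\lfloor-x\rfloor$ and
$\Log\exp(2\pi\sqrt{-1}\,t):=t$ for $t\in[0,1)$. If $\omega$ is admissible,
the sum $\sum_i\lambda_i\Log\omega_i$ is an integer. Since $\ind x=2x$ for
$x\in\Z$ and $\ind x=1$ for $0<x<1$, in this case we have
\begin{equation}\label{eq.delta}
\textstyle\delta_\lambda(\omega)=\sum_i\lambda_i\,s(\omega_i).
\end{equation}

\section{The splice formula}\label{S.splice}

From now on, $*$ stands for $\prime$ or $\prime\prime$. Consider two colored
links $L^*\subset\Ss^*$ and two knots $K^*\subset\Ss^*\sm L^*$, and let $T^*$,
$m^*$, $l^*$, $X^*$, $\bar X^*$, $\lambda^*$ be as above. The \emph{splice} of
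$K'\cup L'$ and $K''\cup L''$ is the link $L:=L'\cup L''$, with the two sets of
colors kept disjoint, in the homology sphere
\[
\Ss:=(\Ss'\sm\inter T')\cup(\Ss''\sm\inter T''),
\]
where the boundary tori are identified so that $m'=l''$ and $l'=m''$.

\subsection{Statement of the splice formula}
We let $[\mathcal P]:=1$ if a condition $\mathcal P$ holds and $[\mathcal P]:=0$
otherwise. As usual, $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}[{\cite[\S5.1]{DFL2}}; see \S\ref{s.proof}]\label{th.main}
Let $\omega^*$ be admissible characters, and let
$\kappa^*:=(K^*\!/L^*)(\omega^*)$. Then
\begin{align*}
\sigma_L(\omega',\omega'')&=\sigma_{L'}(\omega')+\sigma_{L''}(\omega'')
 +\delta_{\lambda'}(\omega')\delta_{\lambda''}(\omega'')+\Delta\sigma,\\
\eta_L(\omega',\omega'')&=\eta_{L'}(\omega')+\eta_{L''}(\omega'')+\Delta\eta,
\end{align*}
where $\Delta\sigma=\sign Q$, see~\eqref{eq.Q}, and
$\Delta\eta=1+[\kappa'=1/\kappa'']-[\kappa'=\infty]-[\kappa''=\infty]$.
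\end{theorem}

\begin{remark}
Up to interchanging the slopes, the correction terms are as follows (in the
first three columns, both slopes are finite):
\[
\begin{array}{c|ccc|ccc}
 &&&&\multicolumn{3}{c}{\kappa''=\infty}\\
 &\kappa'\kappa''<1&\kappa'\kappa''=1&\kappa'\kappa''>1
 &\kappa'\ne0,\infty&\kappa'=0&\kappa'=\infty\\\hline
\Delta\sigma&0&\sg\kappa'&2\sg\kappa'&\sg\kappa'&0&0\\
\Delta\eta&1&2&1&0&1&-1
\end{array}
\]
These are the values found in~\cite{DFL2}. There, $\Delta\sigma$ is written as
$\sg\kappa'-\sg(1/\kappa'-\kappa'')$, with the conventions $\sg\infty=0$ and
$\infty-\infty=0$.
\end{remark}

\begin{remark}\label{rem.trivial}
With our definition, the nullity at the trivial character is $-1$ rather than
$\dim H_1(\Ss;\C)=0$. This normalization is necessary if the second formula is
to cover trivial characters: splicing with an unknot $K'\subset S^3$,
$L'=\varnothing$, does not change $L''$, whereas $\kappa'=0$ and $\Delta\eta=1$.
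\end{remark}

Erasing the sublinks with $\omega_i^*=1$ changes none of the terms in
Theorem~\ref{th.main}. Hence, we assume that both characters are nonvanishing;
the links $L^*$ may be empty. We fix $(N^*,F^*)$ and $D^*$ as in
Lemma~\ref{lem.disk} and denote by $W^*$ the exterior of $F^*$ in~$N^*$.

\subsection{Attaching a ball}\label{s.ball}
Let $B:=B'\times B''$ be the product of two unit disks, and let
$\frac12B^*\subset B^*$ be the concentric disk of radius~$\frac12$. We identify
\[
T'=\partial B'\times\tfrac12B'',\qquad T''=\tfrac12B'\times\partial B''
\]
so that $l'$ and $m''$ are positive circles in the first factor, and $m'$ and
$l''$ are positive circles in the second one. The orientations of these two
disjoint solid tori induced from $\Ss^*$ and from $\partial B$ agree, and we
obtain an oriented manifold
\[
M:=N'\cup_{T'}(-B)\cup_{T''}N''.
\]
The rest of $\partial B$ is a thickened torus, across which $m'$ is parallel to
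$l''$ and $l'$ to~$m''$. Therefore, $\partial M=\Ss$, and the surface
$G:=F'\cup F''$ is bounded by~$L$. Its exterior is $V:=W'\cup(-B)\cup W''$.
Being trivial on~$T^*$, the characters $\omega^*$ extend to a character $\omega$
on~$V$, which restricts to $(\omega',\omega'')$ on the exterior of~$L$. We fix a
unitary trivialization of the local system over~$B$.

\begin{proposition}\label{prop.ball}
One has $\sign^\omega V=\sign^{\omega'}W'+\sign^{\omega''}W''+\sign Q$.
\end{proposition}

\begin{proof}
Cut $V$ along $T'\sqcup T''$. By Lemma~\ref{lem.add}, it suffices to show that
$\sign U^\perp=\sign Q$, where $U$ is the image of
$H_2(W';\omega)\oplus H_2(W'';\omega)$. For $x\in H_2(V;\omega)$, write the
Mayer--Vietoris boundary as $\partial x=x'[K']+x''[K'']$; thus, $x\in U$ if and
only if $x'=x''=0$. Let $d^*\subset T^*$ be a meridian disk,
$\partial d^*=m^*$. All chains below are twisted.

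If $\kappa^*=\infty$, then $m^*=\partial c^*$ for a chain $c^*$ in $\bar X^*$.
The cycle $d^*-c^*$ lies in $X^*$ and meets $K^*$ once. Hence, its class belongs
to~$U$, and its intersection index with $x$ is $\pm x^*$. It follows that
$x^*=0$ for all $x\in U^\perp$.

If $\kappa^*\ne\infty$, then $l^*-\kappa^*m^*=\partial c^*$ for a chain $c^*$ in
$\bar X^*$. Let $e^*\subset B$ be the disk parallel to the factor $B^*$ and
bounded by~$l^*$, and consider the cycle
\[
a^*:=c^*+\kappa^*d^*-e^*.
\]
Its Mayer--Vietoris boundary is $[K^*]$, and $a^*\in U^\perp$ because this cycle
avoids the interiors of $W'$ and~$W''$.

Consequently, $U^\perp$ is the direct sum of $U\cap U^\perp$, which is
orthogonal to $U^\perp$, and the space freely generated by the classes $a^*$
with $\kappa^*\ne\infty$. Let us compute the intersections of these classes. The
cycles $a'$ and $a''$ meet at the single point $e'\cap e''$ of $-B$, so that
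$a'\circ a''=-1$. To obtain a second representative of~$a^*$, move $e^*$ to the
parallel disk bounded by~$K^*$, and push the rest of the cycle into the interior
of~$W^*$, inserting the cylinder over $K^*$ in a collar of~$X^*$. The two
representatives meet only at $d^*\cap K^*$, where the multiplicity of the first
one is~$\kappa^*$. The cylinder is oriented by the outward normal of $N^*$
followed by~$K^*$, so the sign of this point is $\lk(m^*,K^*)=1$. Thus,
$a^*\circ a^*=\kappa^*$, and $Q$ is the Gram matrix of those of the classes
$a'$, $-a''$ that are defined.
\end{proof}

\subsection{Splitting off a product of spheres}
The components of $G$ need not be null-homologous in~$M$. The next statement
corrects this.

\begin{proposition}\label{prop.spheres}
The splice $L$ has a spanning pair $(N,F)$, with exterior~$W$, such that
\[
\sign N=\sign N'+\sign N'',\qquad
\sign^\omega W=\sign^\omega V
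 +\delta_{\lambda'}(\omega')\delta_{\lambda''}(\omega'').
\]
\end{proposition}

\begin{proof}
Consider the spheres
\[
\Sigma':=D'\cup-(B'\times0),\qquad \Sigma'':=D''\cup-(0\times B'')
\]
in~$M$. They meet transversally at the center $o$ of $B$ only, and
$\Sigma'\circ\Sigma''=-1$. By the Mayer--Vietoris sequence, $H_1(M)=0$ and
\[
H_2(M)=H_2(N')\oplus H_2(N'')\oplus\bigl(\Z[\Sigma']\oplus\Z[\Sigma'']\bigr).
\]
Since $[D^*]=0$, the disk $D^*$ is homologous, with its boundary fixed, to a
Seifert surface of $K^*$ in~$\Ss^*$. Hence, the three summands above are
orthogonal, $\Sigma^*\circ F_i^*=\lambda_i^*$, and
$\Sigma^*\circ\Sigma^*=\lk(l^*,K^*)=0$.

Thus, a small closed regular neighborhood $P$ of $\Sigma'\cup\Sigma''$ is the
plumbing of two trivial disk bundles at a negative intersection point, and we
can assume that $G\cap P$ consists of the fibers over the finite sets
$A^*:=D^*\cap F^*$. In other words, there is an identification
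\[
-P=(\Sigma'\times\beta'')\cup(\beta'\times\Sigma'')\subset\Sigma'\times\Sigma'',
\]
where $\beta^*\subset\Sigma^*$ is a small disk about~$o$, under which the two
spheres become $\Sigma'\times o$ and $o\times\Sigma''$, and $G\cap P$ is cut out
by the grid
\[
\Gamma:=(A'\times\Sigma'')\cup(\Sigma'\times A'').
\]
The closure $C$ of the complement of $P$ in $\Sigma'\times\Sigma''$ is a product
of two disks, i.e., a $4$-ball. Define $(N,F)$ as the result of replacing
$(P,G\cap P)$ with $(C,\Gamma\cap C)$ in the pair $(M,G)$.

Each disk of $G\cap P$ is replaced by a disk with the same boundary. Two new
disks meet only if one belongs to $F'$ and the other to~$F''$, and then they
meet transversally. Hence, the components of $F$ are still connected, oriented,
and embedded. Since $C$ is a ball and $\partial P\cong S^3$, we have
$H_1(N)=H_1(M)=0$ and
\[
H_2(N)=H_2(M\sm P)=\{\Sigma',\Sigma''\}^\perp=H_2(N')\oplus H_2(N'').
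\]
This gives us $\sign N$. Furthermore, $F=G$ outside $P$, and the classes in
$H_2(N')\oplus H_2(N'')$ have zero intersection index with each component
of~$G$. Therefore, $(N,F)$ is a spanning pair.

The exterior of $\Gamma$ is $E'\times E''$, where $E^*$ is the sphere $\Sigma^*$
with small open disks about $A^*$ removed. Endow it with the product of the
characters $\omega|_{E'}$ and $\omega|_{E''}$. This product agrees with $\omega$
on $R:=V\cap P$, because $R$ deformation retracts onto $E'\vee E''$. Hence, we
have decompositions of manifolds with characters
\[
V=V_0\cup R,\qquad E'\times E''=(-R)\cup C_0,\qquad W=V_0\cup C_0,
\]
where $V_0$ is the closure of $V\sm R$ and $C_0:=C\cap(E'\times E'')$. Each of
them is a cut along the exterior of the link $G\cap\partial P$ in $\partial P$.
The character is nontrivial on all meridians of this link, so the boundary of
the cut is acyclic. Applying Lemma~\ref{lem.add} to the three decompositions and
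cancelling the signatures of $R$ and $-R$, we arrive at
\[
\sign^\omega W=\sign^\omega V+\sign^\omega(E'\times E'').
\]
Finally, the value of $\omega$ on a small circle in $\Sigma^*$ about a point of
$\Sigma^*\cap F_i^*$ of sign $\pm1$ is $(\omega_i^*)^{\pm1}$. Hence,
$s(E^*,\omega)=\sum_i\lambda_i^*s(\omega_i^*)=\delta_{\lambda^*}(\omega^*)$
by~\eqref{eq.delta}, and Corollary~\ref{cor.product} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof}
By Propositions~\ref{prop.ball} and~\ref{prop.spheres}, the signature
$\sigma_L(\omega',\omega'')=\sign^\omega W-\sign N$ equals
\[
(\sign^{\omega'}W'-\sign N')+(\sign^{\omega''}W''-\sign N'')
 +\delta_{\lambda'}(\omega')\delta_{\lambda''}(\omega'')+\sign Q,
\]
which is the first formula.

For the second one, let two $3$-manifolds $Y_1$, $Y_2$ be glued along a torus on
which the character is trivial, and let $Z_i$ be the kernel of the map from the
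first homology of this torus to $H_1(Y_i;\omega)$. Counting dimensions in the
Mayer--Vietoris sequence, we obtain
\[
h(Y_1\cup Y_2)=h(Y_1)+h(Y_2)+\dim(Z_1\cap Z_2)-1.
\]
For the solid torus $T^*$, the kernel is $\C m^*$ and $h(T^*)=0$. The kernels
for $\bar X'$ and $\bar X''$ are lines; since the splice interchanges meridians
and longitudes, they coincide if and only if $\kappa'=1/\kappa''$. Thus, the
decompositions $X^*=\bar X^*\cup T^*$ and $X=\bar X'\cup\bar X''$ give us
\begin{align*}
\eta_{L^*}(\omega^*)&=h(\bar X^*)+[\kappa^*=\infty]-1,\\
\eta_L(\omega',\omega'')&=h(\bar X')+h(\bar X'')+[\kappa'=1/\kappa'']-1.
\end{align*}
Eliminating $h(\bar X')$ and $h(\bar X'')$, we obtain the second formula. \qed

\end{document}
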